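# The sharp range of the limit theorem for power variations of processes controlled by fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wang proved a second-order limit theorem for the $p$-th power variation of a process controlled by a fractional Brownian motion with Hurst index $H\le 1/2$. Apart from even integers, they need $p\ge3$ when $H>1/4$ and $p\ge5$ when $H\le1/4$. We determine the exact range of validity. The theorem holds for every process controlled of order $\ell$ if and only if
$$\min\{(\ell-1)(p\wedge1),\,2p+1\}>\min\{2,\,1/(2H)\},$$
and the convergence is then functional. For $H\le1/4$ the limit contains a local time when $p=1$ and a renormalised integral when $p<1$. Outside this range we find the optimal exponent of the rate of convergence. Under a nondegeneracy condition, the theorem holds for every $p>0$.

## 1. Results

Let $x$ be a standard one-dimensional fractional Brownian motion (fBm) on $(\Omega,\mathcal F,P)$ with $H\in(0,1/2]$, and let $\ell>1$ be real. A family of continuous processes $y=y^{(0)},\,y'=y^{(1)},\dots$, indexed by the integers $0\le j<\ell$, is *controlled of order $\ell$* if for every $\chi<H$ there is an a.s. finite $G$ such that
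$$\Big|y^{(j)}_t-\sum_{0\le i<\ell-j}y_s^{(j+i)}\frac{(x_t-x_s)^i}{i!}\Big|\le G\,(t-s)^{(\ell-j)\chi},\qquad 0\le s<t\le1,\quad 0\le j<\ell .$$
The notion goes back to Gubinelli [G]. For integer $\ell$ this is the definition in [LW], without the normalisation of the initial values. No adaptedness or integrability is assumed.

Fix $p>0$ and let $N$ be a standard normal variable. Put $\phi(a)=|a|^p$, $c_p=\mathbb E|N|^p$, $t_k=k/n$, and
$$U^n_t=n^{pH-1}\sum_{k<\lfloor nt\rfloor}|y_{t_{k+1}}-y_{t_k}|^p-c_p\int_0^t|y'_u|^p\,du .$$
Let $\sigma^2=\sum_{k\in\mathbb Z}\operatorname{Cov}(|X_1|^p,|X_{k+1}-X_k|^p)$, where $X$ is a two-sided fBm. Set
$$r=\min\{\tfrac12,2H\},\qquad \theta=\frac rH\in[1,2],\qquad \theta_*=\min\{(\ell-1)(p\wedge1),\ 2p+1\}.$$
We write $\sigma_H=\sigma\mathbf 1_{H\ge1/4}$ and $\iota=\mathbf 1_{H\le1/4}$. Terms multiplied by $\iota$ are omitted when $H>1/4$.

### Previous results

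Corcuera, Nualart and Woerner [CNW] treated power variations of Young integrals against fBm. The transition at $H=1/4$ for sums with smooth weights was established in [N, NNT, NR]. Liu and Tindel [LT] extended it to controlled weights. Leahy and Nilssen [LN] obtained laws of large numbers with rates for $p=2$, $H>1/3$ and multidimensional noise. The semimartingale case is classical [JP].

The best second-order result for controlled processes that I know of is that of Liu and Wang [LW, Theorem 1.1 of the arXiv version]. They prove the convergence (1) below for finite-dimensional distributions, with $\mathcal I$ an ordinary integral, under the conditions in the middle column of this table.

| | Liu–Wang | This paper (sharp) |
|---|---|---|
| $\frac14<H\le\frac12$ | $\ell\ge4$ and $p\in\{2\}\cup[3,\infty)$ | $p>\frac1{4H}$ for $\ell=3$; $p>\frac1{6H}$ for $\ell=4$; any $p>\frac1{4H}-\frac12$ for $\ell$ large enough |
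| $H\le\frac14$ | $\ell\ge6$ and $p\in\{2,4\}\cup[5,\infty)$ | $p>\frac23$ for $\ell=4$; $p>\frac12$ for $\ell\ge5$ |

### New results

Let $\rho$ be a smooth compactly supported probability density. Put $\rho_\varepsilon=\varepsilon^{-1}\rho(\cdot/\varepsilon)$ and $\phi_\varepsilon=\phi*\rho_\varepsilon$. Derivatives of $\phi$ that do not exist at $0$ are given the value $0$ there. Let $W$ be a Brownian motion independent of $\mathcal F$.

**Theorem 1.** *Let $p>0$ and let $y$ be controlled of order $\ell$. Assume one of the following.*

- **(A)** $\theta_*>\theta$.
- **(B)** *$(\ell-1)(p\wedge1)>\theta$, and a.s. $y'$ and $y''$ have no common zero in $[0,1]$.*
- **(C)** *$\ell-1>\theta$, and a.s. $y'$ has no zero in $[0,1]$.*

*If $H\le1/4$, the processes*
$$\mathcal I_t=\lim_{\varepsilon\to0}\int_0^t\phi_\varepsilon''(y'_u)(y''_u)^2du,\qquad \mathcal J_t=\int_0^t\phi'(y'_u)y'''_u\,du$$
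*are well defined. The limit exists uniformly in probability and does not depend on $\rho$, and the second integral converges absolutely a.s.*

*For every $H\le1/2$, $\mathcal F$-stably in $D[0,1]$,*
$$n^rU^n\longrightarrow \sigma_H\int_0^\cdot|y'_u|^p\,dW_u+\iota\Big(-\frac{c_p}8\,\mathcal I+\frac{(p-2)c_p}{24}\,\mathcal J\Big).\tag{1}$$
*For $H<1/4$ the convergence is uniform in probability.*

*If $H\le 1/4$ and $p>1$, then $\mathcal I_t=\int_0^t\phi''(y'_u)(y''_u)^2du<\infty$. If $H\le1/4$ and $p=1$, then $\mathcal I_t=2\lim_{\varepsilon\to0}\int_0^t\rho_\varepsilon(y'_u)(y''_u)^2du$, which is twice a weighted local time of $y'$ at zero.*

**Theorem 2 (sharpness).** *Suppose $\theta_*\le\theta$.*

1. *For every $y$ controlled of order $\ell$ and every $\varepsilon>0$, $\ \sup_t|U^n_t|=O_P(n^{-H\theta_*+\varepsilon})$.*
2. *There is a $y$ controlled of order $\ell$ for which (1) fails and $n^{H\theta_*}U^n_1$ does not tend to $0$ in probability.*

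**Example 1.** The process $y=x^2/2$ satisfies (B) for every $p>0$. For $p=1$ and $H<1/4$ we get $n^{2H}U^n_t\to-L_t(0)/\sqrt{8\pi}$, where $L$ is the local time of $x$.

**Example 2.** Let $H<1/2$, and let $y$ solve $dy=b(y)dt+V(y)dx$, where $b$ and $V$ are smooth and bounded together with their derivatives. The Doss–Sussmann representation reads $y_t=\Gamma(x_t,a_t)$, with $\Gamma$ the flow of $V$ and $a\in C^1$. By Taylor's formula, $y^{(j)}=\partial_1^j\Gamma(x,a)$ is controlled of order $1/H$. Since $1/H-1>\theta$, (1) holds for all $p\ge1$, and for all $p>0$ if $V$ has no zero. A drift leaves a remainder of size $t-s$, so the orders required in [LW] exclude even $y_t=x_t+t$ when $H>1/6$.

### Method

We evaluate weights at the spatial midpoint of each increment of $x$, which is almost independent of that increment. This gives the exact rate for weights that are only Hölder continuous (Section 3). The argument uses the martingale decomposition behind Lê's stochastic sewing lemma [L], and Gaussian smoothing as in [BDG].

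We then make the estimate uniform over polynomials and sew pathwise, in the spirit of [CG, LT] (Section 4). What remains is an explicit bias, singular at the zeros of $y'$. We control it by a pathwise occupation estimate valid for every controlled process (Section 5). This estimate plays the role that Glaeser-type inequalities [GG] play for smooth functions.

## 2. Preliminaries

Write $h=n^{-H}$, so that $n^{-r}=h^\theta$, and set
$$\Delta_k=h^{-1}(x_{t_{k+1}}-x_{t_k}),\qquad m_k=\tfrac12(x_{t_k}+x_{t_{k+1}}),\qquad \kappa=p\wedge1 .$$
We use two published facts.

**(F1)** The process $n^{-1/2}\sum_{k<\lfloor nt\rfloor}(|\Delta_k|^p-c_p)$ converges in law, jointly with $x$, to $\sigma W$ with $W$ independent of $x$ [CNW, Theorem 3]. Since these sums are functions of $x$, the convergence is $\mathcal F$-stable.

**(F2)** The fBm has a jointly continuous local time $L_t(a)$. Almost surely, for each $\varepsilon>0$, $\sup_a(L_t(a)-L_s(a))\le C_\varepsilon(t-s)^{1-H-\varepsilon}$ for $0\le s<t\le1$ [GH, X].

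Put $z=y'$, $z^{(j)}=y^{(j+1)}$ and $\beta=\ell-1$. Let $D$ be the largest integer strictly less than $\beta$, and define
$$Q_s(a)=\sum_{j=0}^Dz_s^{(j)}\frac{(a-x_s)^j}{j!}.$$
Given $\chi<H$, let $\Omega_K$ be the event that for every interval $I\subset[0,1]$, all $s,t,u\in I$ and all $0\le j\le D$,
$$\begin{gathered}|x_t-x_s|\le K|I|^\chi,\qquad |Q_s^{(j)}(x_u)|\le K,\qquad |(Q_t-Q_s)^{(j)}(x_u)|\le K|I|^{(\beta-j)\chi},\\ \Big|y_t-y_s-\int_{x_s}^{x_t}Q_s(a)\,da\Big|\le K|I|^{\ell\chi}\quad\text{if }s<t.\end{gathered}\tag{2}$$
For $s<t=u$, the last two bounds restate the definition of a controlled process. Taylor's formula at $x_t$ extends the third bound to all $u\in I$. Hence $P(\Omega_K)\uparrow1$ as $K\to\infty$.

A *grid interval* has its endpoints among the $t_k$. We call a function *regular* if it is smooth and it and all its derivatives have polynomial growth.

## 3. Midpoint sums of fBm

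**Lemma 3.** *Let $q\ge2$, let $(\mathcal G_i)$ be a filtration, and write $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal G_i]$. Let $Y_k$, $0\le k<n$, be $\mathcal G_{k+1}$-measurable, with $\|Y_k\|_q\le a_0$ and $\|\mathbb E_iY_k\|_q\le a_{k-i}$ for $0\le i\le k$. Then*
$$\Big\|\sum_kY_k\Big\|_q\le C_q\sum_{j\ge0:\,2^j\le2n}\sqrt{n2^{-j}}\sum_{d<2^j}a_d .$$

*Proof.* Pad with zeros so that $n=2^J$. Let $V_j=\sum_k\mathbb E_{2^j\lfloor k2^{-j}\rfloor}Y_k$ for $0\le j\le J$, and let $V_{-1}=\sum_kY_k$. Grouping the indices into blocks of length $2^j$ writes $V_{j-1}-V_j$ as a sum of $n2^{-j}$ martingale differences. Each has norm at most $2\sum_{d<2^j}a_d$. Also $\|V_J\|_q\le\sum_{d<n}a_d$. Apply Burkholder's inequality and sum over $j$. ∎

Fix $\alpha\in(0,1]$ and $M\ge0$. For a Borel function $g(a,w)$ that is **even in $w$**, let $\|g\|$ be the least constant such that
$$|g(a,w)|\le\|g\|(1+|a|+|w|)^M,\qquad |g(a,w)-g(b,w)|\le\|g\|\,|a-b|^\alpha(1+|a|+|b|+|w|)^M .$$
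Put $\bar g(a)=\mathbb E g(a,N)$ and
$$Y_k(g)=g(m_k,\Delta_k)-n\int_{t_k}^{t_{k+1}}\bar g(x_u)\,du,\qquad S_n(g;[s,t])=\frac1n\sum_{\lfloor ns\rfloor\le k<\lfloor nt\rfloor}Y_k(g).$$
We write $G\otimes\phi$ for the function $G(a)|w|^p$.

The moment bounds we need depend only on the law of $x$. To prove them we may therefore use the Mandelbrot–van Ness representation
$$x_t=c\int_{-\infty}^t\big[(t-s)^{H-1/2}-(-s)_+^{H-1/2}\big]d\mathsf B_s ,$$
with $x=\mathsf B$ if $H=1/2$. Let $\mathcal G_i$ be generated by the increments of $\mathsf B$ up to time $t_i$.

**Lemma 4.** *Let $q\ge2$, $0\le i\le k<n$ and $d=k-i$. Then $\|Y_k(g)\|_q\le C\|g\|$ and*
$$\|\mathbb E_iY_k(g)\|_q\le C\|g\|\Big[\frac1{1+d}+\frac1{(1+d)^{2H}}\Big(\frac{1+d}n\Big)^{\alpha H}\Big].\tag{3}$$
*For regular $G$,*
$$\Big\|\mathbb E_i\Big[Y_k(G\otimes\phi)+\frac{c_p}8h^2G''(x_{t_k})\Big]\Big\|_q\le C_G\Big(\frac1{1+d}+h^4\Big).\tag{4}$$

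*Proof.* The first bound is immediate, and it also covers bounded $d$. Assume from now on that $d\ge d_0$, a large constant.

Let $X_u=n^Hx_{u/n}$ and $\hat X_u=\mathbb E_iX_u$. For $u\ge i$, the Gaussian process $X_u-\hat X_u$ is independent of $\mathcal G_i$ and has variance $v(u-i)$, where $v(s)=c's^{2H}$. For $u\in[k,k+1]$, the representation gives
$$\|\hat X_u-\hat X_k\|_2^2\le C\int_d^\infty s^{2H-3}ds\le Cd^{2H-2}.$$
Put $v=v(d)$, $a_*=h\hat X_k$ and $b=h\sqrt v\le C(d/n)^H$. All moments of $a_*$ are uniformly bounded. With $a_*$ frozen, define
$$\Phi(\mu,\Sigma)=\mathbb E\,g(a_*+b\xi_1,\xi_2),\qquad \xi\sim\mathcal N(\mu,\Sigma).$$
For $\Sigma$ near the identity, differentiating the Gaussian density bounds the first and second derivatives of $\Phi$ by $C\|g\|(1+|a_*|+|\mu|)^M$. Since $g$ is even in $w$, $\Phi$ is invariant under $(\mu_2,\Sigma_{12})\mapsto(-\mu_2,-\Sigma_{12})$.

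We have $\mathbb E_ig(m_k,\Delta_k)=\Phi(\mu,\Sigma)$, where
$$\mu_2=\hat X_{k+1}-\hat X_k,\qquad \mu_1=\frac{\mu_2}{2\sqrt v},\qquad \Sigma_{22}=1-\mathbb E\mu_2^2,$$
$$\Sigma_{12}=\frac{v(d+1)-v}{2\sqrt v},\qquad \Sigma_{11}=\frac{2v+2v(d+1)-\Sigma_{22}}{4v}.$$
In every $L^q$, the quantities $\mu_2$ and $\Sigma_{12}$ are $O(d^{H-1})$. By the symmetry of $\Phi$, replacing both by zero costs only $O(\|g\|d^{2H-2})=O(\|g\|/d)$. The quantities $\mu_1$, $\Sigma_{22}-1$ and $\Sigma_{11}-1+\frac1{4v}$ are $O(1/d)$. Writing $P_tf(a)=\mathbb Ef(a+\sqrt tN)$, we obtain
$$\mathbb E_ig(m_k,\Delta_k)=P_{b^2-h^2/4}\,\bar g(a_*)+O_{L^q}(\|g\|/d).$$
For $u\in[t_k,t_{k+1}]$, the variable $(x_u-a_*)/b$ has conditional mean $O_{L^q}(1/d)$ and conditional variance $1+O(1/d)$. So $\mathbb E_i\bar g(x_u)=P_{b^2}\bar g(a_*)+O_{L^q}(\|g\|/d)$. Therefore
$$\mathbb E_iY_k(g)=(P_{b^2-h^2/4}-P_{b^2})\bar g(a_*)+O_{L^q}(\|g\|/d).$$

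The heat kernel estimate $|\partial_tP_t\bar g(a)|\le C\|g\|t^{\alpha/2-1}(1+|a|)^M$ bounds the first term in $L^q$ by $C\|g\|h^2b^{\alpha-2}$. This gives (3).

If $\bar g=c_pG$ is regular, the first term equals $-\frac{c_p}8h^2P_{b^2}G''(a_*)+O_{L^q}(h^4)$. Since $P_{b^2}G''(a_*)=\mathbb E_iG''(x_{t_k})$, this gives (4). ∎

**Proposition 5.** *(a) For every interval $I\subset[0,1]$ and $q\ge2$, $\ \|S_n(g;I)\|_q\le C\|g\|n^{-r}$.*

*(b) For regular $G$, stably and jointly over finitely many pairs $(G,I)$,*
$$n^rS_n(G\otimes\phi;I)\to\sigma_H\int_IG(x_u)\,dW_u-\iota\frac{c_p}8\int_IG''(x_u)\,du .$$

*Proof.* (a) By Lemma 3 and (3),
$$n\|S_n(g;I)\|_q\le C\|g\|\sqrt n\sum_{2^j\le2n}\Big[(1+j)2^{-j/2}+2^{j(1/2-2H)}(2^j/n)^{\alpha H}\Big]\le C\|g\|n^{1-r}.$$
The factor $(2^j/n)^{\alpha H}$ prevents a logarithmic loss at $H=1/4$.

(b) Cut $I$ into $J$ equal pieces, put $\tau=1/J$, and take $n\ge J$. This splits the indices into $J$ blocks. Let $i(k)$ be the first index of the block containing $k$, and set
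$$\tilde Y_k=Y_k(G\otimes\phi)+\frac{c_p}8h^2G''(x_{t_k})-G(x_{t_{i(k)}})(|\Delta_k|^p-c_p).$$
Then $\|\tilde Y_k\|_2\le C\tau^H$. Apply (4) to $G$ and to the constant function $1$, and interpolate with this bound. For $i(k)\le i\le k$ we get
$$\|\mathbb E_i\tilde Y_k\|_2\le C\big(\tau^{H/4}(1+k-i)^{-3/4}+h^4\big).$$
By Lemma 3, each block sum has $L^2$ norm at most $C(\sqrt{n\tau}\,\tau^{H/4}+nh^4)$. By (4), its conditional expectation at the start of the block has norm at most $C(\log 2n+nh^4)$. The block sums minus these conditional expectations are orthogonal. Since $r\le1/2$ and $r<4H$,
$$\limsup_n n^{r-1}\Big\|\sum_k\tilde Y_k\Big\|_2\le C\tau^{H/4}.$$
For fixed $J$, (F1) shows that $n^{r-1}\sum_kG(x_{t_{i(k)}})(|\Delta_k|^p-c_p)$ converges stably to a Riemann sum for $\sigma_H\int_IG(x)\,dW$, jointly over the pairs $(G,I)$. Also $n^{r-1}h^2\sum_kG''(x_{t_k})\to\iota\int_IG''(x_u)du$ a.s. Let $J\to\infty$. ∎

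## 4. Hölder functions of a controlled process

For $\gamma\in(0,1]$ and $\psi:\mathbb R\to\mathbb R$, put
$$\|\psi\|_{(\gamma)}=|\psi(0)|+\sup_{a\ne b}\frac{|\psi(a)-\psi(b)|}{|a-b|^\gamma(1+|a|+|b|)^p}.$$
Then $\|\phi\|_{(\gamma)}<\infty$ for $\gamma\le\kappa$. For $\gamma<\kappa$ we also have $\|\phi_\varepsilon-\phi\|_{(\gamma)}\le C\varepsilon^{\kappa-\gamma}$.

Fix $\psi$ with $\|\psi\|_{(\gamma)}<\infty$. For a polynomial $Q$ of degree at most $D$, define
$$A_wQ(a)=\int_{-1/2}^{1/2}Q(a+vw)\,dv,\qquad g_Q(a,w)=|w|^p\psi(A_{hw}Q(a)),\qquad T_n(Q;I)=n^rS_n(g_Q;I).$$
The function $g_Q$ is even in $w$. For $I=[s,t]$, let $\|Q\|_I=\max_j|I|^{jH}|Q^{(j)}(x_s)|$.

**Lemma 6.** *Let $0<\gamma'<\gamma$, $q\ge2$ and $K>0$. For each grid interval $I$ there is a random variable $\Xi_{n,I}$ with $\|\Xi_{n,I}\|_q\le C\|\psi\|_{(\gamma)}$, where $C$ does not depend on $n$, $I$ or $\psi$, such that*
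$$|T_n(Q;I)|\le\Xi_{n,I}|I|^{1-r},\qquad |T_n(Q;I)-T_n(\tilde Q;I)|\le\Xi_{n,I}|I|^{1-r}\|Q-\tilde Q\|_I^{\gamma'}$$
*simultaneously for all $Q,\tilde Q$ with $\|Q\|_I,\|\tilde Q\|_I\le K$.*

*Proof.* Let $I=[s,s+\tau]$. The process $\tau^{-H}(x_{s+\tau u}-x_s)$ is an fBm. The quantity $T_n(Q;I)$ equals $\tau^{1-r}T_{n\tau}(Q(x_s+\tau^H\cdot);[0,1])$, computed for this new fBm. So we may assume $I=[0,1]$.

Take deterministic $Q,\tilde Q$, and put $\eta=\|Q-\tilde Q\|_I$ and $f=g_Q-g_{\tilde Q}$. Up to a fixed polynomial weight, and uniformly in $h\le1$,
$$|f(a,w)|\le C\|\psi\|_{(\gamma)}\eta^\gamma,\qquad |f(a,w)-f(b,w)|\le C\|\psi\|_{(\gamma)}\min(\eta,|a-b|)^\gamma .$$
Choose $0<\alpha<\gamma-\gamma'$ and $M$ large. Then $\|f\|\le C\|\psi\|_{(\gamma)}\eta^{\gamma-\alpha}$, and similarly $\|g_Q\|\le C\|\psi\|_{(\gamma)}$.

Proposition 5(a) transfers these bounds to all moments of $T_n(Q;I)-T_n(\tilde Q;I)$ and of $T_n(Q;I)$. The field $Q\mapsto T_n(Q;I)$ is continuous. Kolmogorov's criterion on the $(D+1)$-dimensional cube of coefficients finishes the proof. ∎

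Define
$$R^n_t(\psi)=\sum_{k<\lfloor nt\rfloor}T_n(Q_{t_k};[t_k,t_{k+1}]),$$
which is linear in $\psi$.

**Lemma 7.** *Let $\delta=\beta\chi\gamma'-r$. If $\delta>0$, then for every grid interval $I=[s,t]$,*
$$\big\|\mathbf 1_{\Omega_K}\big(R^n_t-R^n_s-T_n(Q_s;I)\big)\big\|_q\le C\|\psi\|_{(\gamma)}|I|^{1+\delta}.\tag{5}$$
*In this case $R^n(\psi)$ is tight in $D[0,1]$ with continuous limit points, and*
$$\big\|\mathbf 1_{\Omega_K}\sup_t|R^n_t(\psi)|\big\|_q\le C\|\psi\|_{(\gamma)}.\tag{6}$$
*If $\delta\le0$, then (6) holds with an extra factor $n^{-\delta}\log2n$.*

*Proof.* Split $I$ at a grid point $u$ into $I_1=[s,u]$ and $I_2=[u,t]$. Then
$$T_n(Q_s;I_1)+T_n(Q_u;I_2)-T_n(Q_s;I)=T_n(Q_u;I_2)-T_n(Q_s;I_2).$$
On $\Omega_K$, (2) gives $\|Q_u\|_{I_2},\|Q_s\|_{I_2}\le K$ and $\|Q_u-Q_s\|_{I_2}\le K|I|^{\beta\chi}$. By Lemma 6, the displayed difference has $L^q$ norm on $\Omega_K$ at most $C\|\psi\|_{(\gamma)}|I|^{1+\delta}$.

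Bisect repeatedly, as evenly as possible, until only single cells remain. The intervals split in generation $j$ have total length at most $|I|$, and each has length between $1/n$ and $2^{1-j}|I|$. If $\delta>0$, summing over generations gives (5). If $\delta\le0$, each of the $O(\log 2n)$ generations contributes at most $C\|\psi\|_{(\gamma)}|I|n^{-\delta}$.

Add the first bound of Lemma 6 and use $1-r\ge1/2$. For grid points $s,t$ this gives
$$\|\mathbf 1_{\Omega_K}(R^n_t-R^n_s)\|_q\le C\|\psi\|_{(\gamma)}|t-s|^{1/2},$$
with the extra factor when $\delta\le0$. Kolmogorov's criterion, applied to the piecewise linear interpolation with $q$ large, gives the remaining claims. ∎

For regular $\psi$, set
$$\Lambda_t(\psi)=\int_0^t\big(\psi''(z_u)(z'_u)^2+\psi'(z_u)z''_u\big)du,\qquad Z_t(\psi)=\sigma_H\int_0^t\psi(z_u)\,dW_u-\iota\frac{c_p}8\Lambda_t(\psi).$$
We use $\Lambda$ only when $H\le1/4$ and $\beta>\theta=2$, so $z''$ is defined.

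**Proposition 8.** *(a) If $\beta\gamma>\theta$ and $\psi$ is regular with $\|\psi\|_{(\gamma)}<\infty$, then $R^n(\psi)\to Z(\psi)$ stably in $D[0,1]$.*

*(b) Suppose $\beta\kappa>\theta$. If $H\le1/4$, then $\Lambda(\phi_\varepsilon)$ converges uniformly in probability to a limit $\Lambda(\phi)$ that does not depend on $\rho$. With this definition, for every $H\le1/2$, $R^n(\phi)\to Z(\phi)$ stably in $D[0,1]$.*

*Proof.* (a) Choose $\chi$ and $\gamma'$ so that $\delta>0$. By Lemma 7 it suffices to treat finite-dimensional distributions.

For deterministic $Q$ and $M$ large, $\|g_Q-(\psi\circ Q)\otimes\phi\|=O(h)$. Proposition 5 then gives, stably and jointly,
$$T_n(Q;I)\to T(Q;I):=\sigma_H\int_I\psi(Q(x_u))\,dW_u-\iota\frac{c_p}8\int_I(\psi\circ Q)''(x_u)\,du .$$
By stability, this extends to $\mathcal F$-measurable $Q$ taking finitely many values. The equicontinuity in Lemma 6 extends it to $T_n(Q_n;I)\to T(Q;I)$ whenever the coefficients of $Q_n$ converge in probability to those of a random $Q$. In particular it applies to $Q_{\lfloor ns\rfloor/n}\to Q_s$.

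Now take a partition $\pi$ of $[0,1]$ containing the times of interest. By (5), the values of $R^n$ at these times differ from the partial sums of $T_n(Q_{\lfloor ns\rfloor/n};[s,t])$, $[s,t]\in\pi$, by at most $C|\pi|^\delta$ in $L^2(\Omega_K)$ for large $n$. These partial sums converge stably to those of $T(Q_s;[s,t])$.

As $|\pi|\to0$, we have $Q_s^{(j)}(x_u)-z_u^{(j)}\to0$ uniformly over $u\in[s,t]\in\pi$. So the partial sums of $T(Q_s;[s,t])$ converge in probability to the values of $Z(\psi)$. Letting $K\to\infty$ proves (a).

(b) Choose $\gamma<\kappa$ with $\beta\gamma>\theta$. By (a) and (6),
$$\|\mathbf 1_{\Omega_K}\sup_t|Z_t(\psi)|\|_2\le C\|\psi\|_{(\gamma)}$$
for regular $\psi$. Apply this to differences of mollifications of $\phi$. It shows that $Z(\phi_\varepsilon)$ converges uniformly in probability, to a limit that does not depend on $\rho$. The stochastic integrals converge to $\sigma_H\int\phi(z)\,dW$. Hence $\Lambda(\phi_\varepsilon)$ converges when $H\le1/4$.

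Finally, (6) shows that $R^n(\phi)-R^n(\phi_\varepsilon)\to0$ uniformly in probability as $\varepsilon\to0$, uniformly in $n$. Together with (a), this proves (b). ∎

## 5. Time spent near the zeros of a controlled process

This section is pathwise. Constants may depend on the sample point, and $|E|$ denotes Lebesgue measure. Assume $D\ge1$, and set
$$\nu_u(\lambda)=\max_{1\le i\le D}|z_u^{(i)}|\lambda^i,\qquad E(\lambda,\mu)=\{u\in[0,1]:\ |z_u|\le\nu_u(\lambda),\ \ \nu_u(\mu)\ge\mu^\beta\}.$$

**Proposition 9.** *Almost surely, for every $\varepsilon>0$ there is $C$ such that*
$$|E(\lambda,\mu)|\le C\lambda^{1-\varepsilon}/\mu\qquad\text{for all }\lambda,\mu\in(0,1].$$

*Proof.* For $a\in[0,1)$, let $\mathsf P(a)$ be the following statement: for every $\varepsilon>0$ there is $C$ such that $|E(\lambda,\mu)|\le C\lambda^{-\varepsilon}(\lambda/\mu)^a$ for all $\lambda,\mu\in(0,1]$.

$\mathsf P(0)$ is trivial. We show that $\mathsf P(a)$ implies $\mathsf P(1-(1-a)D/\beta)$. Since $D<\beta$, iteration gives $\mathsf P(a)$ for $a$ arbitrarily close to $1$, which proves the proposition. Because $|E|\le1$, we may assume that $\lambda/\mu$ is smaller than a fixed constant.

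Put $\eta=\mu(\lambda/\mu)^{D/\beta}\in[\lambda,\mu]$, and fix $\chi$ close to $H$. By (2), we can partition $[0,1]$ into equal intervals $I$, of length comparable to $\eta^{1/\chi}$, such that for $s,u\in I$ and $0\le i\le D$,
$$|x_u-x_s|\le\eta,\qquad |z_u^{(i)}-Q_s^{(i)}(x_u)|\le\tfrac12\eta^{\beta-i}.\tag{7}$$

*Step 1: a nearby root.* Let $u\in I\cap E(\lambda,\mu)$ and $s\in I$. Then
$$\nu_u(\lambda)\ge(\lambda/\mu)^D\nu_u(\mu)\ge\eta^\beta.$$
If $i$ attains the maximum in $\nu_u(\lambda)$, then (7) gives
$$|Q_s(x_u)|\le\tfrac32\nu_u(\lambda),\qquad \lambda^i|Q_s^{(i)}(x_u)|\ge\tfrac12\nu_u(\lambda)>0 .$$
If all complex roots of a polynomial $Q$ of degree at most $D$ are at distance at least $d$ from a point $b$, then factorisation gives $|Q^{(i)}(b)|\le(D/d)^i|Q(b)|$. Consequently
$$Q_s\text{ is nonconstant and has a complex root within }3D\lambda\text{ of }x_u.\tag{8}$$

*Step 2: the set occupies a small part of each interval.* Fix $s\in I$. By (8), the values $x_u$ for $u\in I\cap E(\lambda,\mu)$ lie in at most $D$ intervals of length $6D\lambda$. By (F2),
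$$|I\cap E(\lambda,\mu)|\le C\lambda|I|^{1-H-\varepsilon'}\le C\lambda^{-\varepsilon}\frac\lambda\eta|I|,\tag{9}$$
provided $\varepsilon'$ and $H-\chi$ are small enough.

*Step 3: the intervals that meet the set lie in a coarser set of the same kind.* Suppose $u\in I\cap E(\lambda,\mu)$, and let $s\in I$ be arbitrary. By (7) and (8), $Q_s$ has a root within $(3D+1)\eta$ of $x_s$. Evaluating $Q_s$ at this root gives, with $C_1=6D+2$,
$$|z_s|\le\sum_{i=1}^D|z_s^{(i)}|\frac{(C_1\eta/2)^i}{i!}\le\nu_s(C_1\eta).$$

Next choose $i\ge1$ with $|z_u^{(i)}|\ge\mu^{\beta-i}$. By (7), $|Q_s^{(i)}(x_u)|\ge\frac12\mu^{\beta-i}$. Fix $c\in(0,1)$ with $Dc^{\beta-D}<1/2$. If $\nu_s(c\mu)<(c\mu)^\beta$, then
$$|Q_s^{(i)}(x_u)|\le\sum_{j=i}^D(c\mu)^{\beta-j}\mu^{j-i}<\tfrac12\mu^{\beta-i},$$
which is a contradiction. Hence $I\subset E(C_1\eta,c\mu)$.

*Conclusion.* Since $\lambda/\mu$ is small, $C_1\eta\le1$. Sum (9) over the intervals that meet $E(\lambda,\mu)$ and apply $\mathsf P(a)$:
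$$|E(\lambda,\mu)|\le C\lambda^{-\varepsilon}\frac\lambda\eta\,|E(C_1\eta,c\mu)|\le C\lambda^{-2\varepsilon}(\lambda/\mu)^{1-(1-a)D/\beta}.\qquad∎$$

**Corollary 10.** *The following hold almost surely.*

*(a) For almost every $u$ with $z_u=0$, we have $z_u^{(j)}=0$ for all $j\le D$.*

*(b) Let $0<\theta'\le2$. Suppose that $\theta'<\min(\beta p,2p+1)$, or that $z$ and $z'$ have no common zero. Then for $2\le j\le D$,*
$$\int_{\{z\ne0\}}|z_u|^p\,\big|z_u^{(j)}/z_u\big|^{\theta'/j}du<\infty .$$

*Proof.* (a) Suppose $z_u=0$ and some $z_u^{(j)}\ne0$. Then $u\in\bigcap_\lambda E(\lambda,\mu)$ for some rational $\mu\in(0,1]$. Each such intersection is null.

(b) The set where $|z^{(j)}|\le|z|$ contributes a finite amount. Split the rest of $\{z\neq0\}$ according to dyadic $\lambda,\mu\le1$ with
$$\lambda/2<|z_u/z_u^{(j)}|^{1/j}\le\lambda,\qquad \mu\le\min\big(1,|z_u^{(j)}|^{1/(\beta-j)}\big)<2\mu .$$
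Each piece lies in $E(\lambda,\mu)$. On it the integrand is at most $C\lambda^{-\theta'}(\lambda^j\mu^{\beta-j})^p$.

Fix $\lambda$. The pieces with $\mu\le\lambda$ contribute at most $C\lambda^{\beta p-\theta'}$ in total. There are $O(\log(2/\lambda))$ pieces with $\lambda<\mu\le1$. By Proposition 9, each contributes at most
$$C\lambda^{jp+1-\theta'-\varepsilon}\mu^{(\beta-j)p-1}\le C\lambda^{-\theta'-\varepsilon}(\lambda^{jp+1}+\lambda^{\beta p}).$$
These bounds are summable over dyadic $\lambda$ if $\theta'<\min(\beta p,2p+1)$.

Suppose instead that $z$ and $z'$ have no common zero. By compactness there are $c,\mu_0\in(0,1]$ such that $\{|z|\le c\lambda\}\subset E(\lambda,\mu_0)$ for all $\lambda\le1$. By Proposition 9, $|z|^a$ is then integrable for every $a>-1$. This suffices, since $z^{(j)}$ is bounded and $p-\theta'/j>-1$. ∎

## 6. Proof of Theorem 1

### The decomposition

We have $A_wQ_u(x_u)=z_u+e_u(w)$, where
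$$e_u(w)=\sum_{2\le j\le D,\ j\text{ even}}\frac{z_u^{(j)}w^j}{2^j(j+1)!}.$$
The term with $j=2$ is $z''_uw^2/24$. With $\mathbb E_N$ denoting integration over $N$ only, define
$$B^n_t(\psi)=\int_0^t\mathbb E_N\Big[|N|^p\big(\psi(z_u+e_u(hN))-\psi(z_u)\big)\Big]du .$$

Put $a_k=A_{h\Delta_k}Q_{t_k}(m_k)$. This is the mean of $Q_{t_k}$ between $x_{t_k}$ and $x_{t_{k+1}}$. Taking $\chi$ close to $H$ in (2), we get, a.s. for each $\varepsilon>0$ and uniformly in $k$ and $u\in[t_k,t_{k+1}]$,
$$\begin{gathered}n^H(y_{t_{k+1}}-y_{t_k})=\Delta_ka_k+O(n^{-H\beta+\varepsilon}),\qquad \Delta_ka_k=O(n^\varepsilon),\\ |A_{hw}(Q_{t_k}-Q_u)(x_u)|\le Cn^{-H\beta+\varepsilon}(1+|w|)^D .\end{gathered}\tag{10}$$
For $\psi=\phi$ we have
$$g_{Q_{t_k}}(m_k,\Delta_k)=|\Delta_ka_k|^p,\qquad \int_0^t\bar g_{Q_u}(x_u)\,du=c_p\int_0^t|z_u|^pdu+B^n_t(\phi).$$
Since $\|\phi\|_{(\kappa)}<\infty$, (10) gives, uniformly in $t$,
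$$U^n_t=n^{-r}R^n_t(\phi)+B^n_t(\phi)+O(n^{-H\beta\kappa+\varepsilon}+n^{-1}).\tag{11}$$
This holds for every $p>0$ and $\ell>1$.

### The bias

**Lemma 11.** *Let $0<\theta'\le2$. If $p<1$, assume the hypothesis of Corollary 10(b). Then a.s. $\sup_t|B^n_t(\phi)|=O(h^{\theta'})$.*

*Under (A) or (B), a.s. and uniformly in $t$,*
$$n^rB^n_t(\phi)\to\iota\frac{c_{p+2}}{24}\mathcal J_t,$$
*and $\mathcal J$ converges absolutely when $H\le1/4$.*

*Proof.* If $D<2$, then $B^n=0$. Under (A) or (B) this can happen only for $H>1/4$. So assume $D\ge2$. By Corollary 10(a), we may ignore the set $\{z=0\}$.

We claim that there are an exponent $M$ and a function $f\in L^1[0,1]$ such that
$$h^{-\theta'}|\phi(z_u+e_u(hN))-\phi(z_u)|\le(1+|N|)^Mf(u).\tag{12}$$
For $p\ge1$ this holds with $f$ constant, since $\|\phi\|_{(1)}<\infty$.

For $p<1$, put $\Psi(v)=\min(v,v^p)$. Then
$$|\phi(a+e)-\phi(a)|\le|a|^p\,\Psi(|e/a|)\qquad(a\neq0).\tag{13}$$
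The function $\Psi$ is increasing and subadditive, and $\Psi(v)\le v^\eta$ for all $\eta\in[p,1]$. Apply this to the $j$-th term of $e_u$ with $\eta=\max(p,\theta'/j)$. We obtain (12) with
$$f=C\sum_{j=2}^D\Big(|z^{(j)}|^p+|z|^p|z^{(j)}/z|^{\theta'/j}\Big),$$
which is integrable by Corollary 10(b). This proves the first assertion.

Under (A) or (B) we may take $\theta'=\theta$. For $z_u\ne0$,
$$h^{-\theta}\big(\phi(z_u+e_u(hN))-\phi(z_u)\big)\to\iota\,\phi'(z_u)z''_uN^2/24 .$$
Dominated convergence gives the remaining assertions. ∎

### Cases (A) and (B)

Here $\beta\kappa>\theta$, so the error in (11) is $o(n^{-r})$. Proposition 8(b) and Lemma 11 give
$$n^rU^n\to\sigma_H\int_0^\cdot\phi(z_u)\,dW_u+\iota\Big(-\frac{c_p}8\Lambda(\phi)+\frac{c_{p+2}}{24}\mathcal J\Big)\tag{14}$$
stably in $D[0,1]$. This is (1) when $H>1/4$.

Let $H\le1/4$. We use the elementary bound
$$(|\cdot|^{-b}*\rho_\varepsilon)(a)\le C|a|^{-b},\qquad 0\le b<1,\quad a\ne0 .\tag{15}$$
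By Corollary 10(a) and dominated convergence, using (15) when $p<1$, we have $\int_0^t\phi'_\varepsilon(z_u)z''_u\,du\to\mathcal J_t$ uniformly in $t$. Hence $\mathcal I$ exists and equals $\Lambda(\phi)-\mathcal J$. Since $c_{p+2}=(p+1)c_p$, (14) becomes (1).

It remains to identify $\mathcal I$ for $p\ge1$.

- For $p\ge2$, $\phi''_\varepsilon\to\phi''$ locally uniformly.
- For $1<p<2$, we have $\phi_\varepsilon''\ge0$. Fatou's lemma along an a.s. convergent subsequence gives $\int_0^1\phi''(z)(z')^2du\le\mathcal I_1<\infty$. Corollary 10(a), (15) and dominated convergence then give $\mathcal I_t=\int_0^t\phi''(z)(z')^2du$.
- For $p=1$, $\phi_\varepsilon''=2\rho_\varepsilon$.

### Case (C)

If $p\ge1$, then (A) holds, so let $p<1$. Fix $\eta>0$ and work on the event $\{\min|z|\ge2\eta\}$. Choose a regular $\psi$ equal to $\phi$ outside $(-\eta,\eta)$. Then $\|\psi\|_{(1)}<\infty$.

For large $n$ we have $|a_k|\ge\eta$ for all $k$. By (10) and (13),
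$$\Big||n^H(y_{t_{k+1}}-y_{t_k})|^p-|\Delta_k|^p\psi(a_k)\Big|\le Cn^{-H\beta+\varepsilon}|\Delta_k|^{p-1}.$$
Since $\mathbb E|N|^{p-1}<\infty$ and $\beta>\theta$, the argument for (11) now gives
$$n^rU^n=R^n(\psi)+n^rB^n(\psi)+o_P(1)$$
uniformly in $t$.

Proposition 8(a) applies with $\gamma=1$. Taylor's formula gives $n^rB^n(\psi)\to\iota\frac{c_{p+2}}{24}\mathcal J$. On our event, when $H\le1/4$, both $\mathcal I$ and $\mathcal J$ are ordinary integrals of continuous functions, and $\Lambda(\psi)=\mathcal I+\mathcal J$. Letting $\eta\to0$ proves (1).

In all three cases, the limit for $H<1/4$ is continuous and $\mathcal F$-measurable. Stable convergence is then uniform convergence in probability. ∎

## 7. Proof of Theorem 2

### The upper bound

Apply Lemma 7 with $\gamma=\kappa$, with $\gamma'$ close to $\kappa$, and with $\chi$ close to $H$. It gives
$$n^{-r}\sup_t|R_t^n(\phi)|=O_P(n^{-r}+n^{-H\beta\kappa+\varepsilon}).$$
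Lemma 11 gives $\sup_t|B_t^n(\phi)|=O(h^{\theta'})$ for every $\theta'<\theta_*$. Part 1 now follows from (11).

### The counterexamples

If $F\in C^{\ell'}_{\rm loc}$ for all $\ell'<\ell$, then Taylor's formula shows that $y^{(j)}=F^{(j)}(x)$ is controlled of order $\ell$. Write $U^n[F]$ for the corresponding statistic. When $F$ is smooth, we may analyse $U^n[F]$ using an arbitrarily large order of control.

The following three cases cover all parameters with $\theta_*\le\theta$.

**Case 1: $\theta_*=2p+1$.** Then $p\le1/2$. Take $y=x^3/3$, and use a large order of control. Then $z=x^2$ and $e_u(w)=w^2/12$. By (11) and Proposition 8(b), $n^r(U^n_1-B^n_1(\phi))\to Z_1(\phi)$ stably. The occupation formula gives
$$B_1^n(\phi)=\mathbb E_N\Big[|N|^p\int_{\mathbb R}\big((a^2+h^2N^2/12)^p-|a|^{2p}\big)L_1(a)\,da\Big].$$
The function $L_1$ is continuous with compact support, and $\mathbb EL_1(0)>0$.

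Suppose $p<1/2$. Rescaling $a$ and applying dominated convergence gives
$$h^{-(2p+1)}B^n_1(\phi)\to C_pL_1(0),\qquad C_p=\frac{c_{3p+1}}{12^{p+1/2}}\int_{\mathbb R}\big((1+a^2)^p-|a|^{2p}\big)da\in(0,\infty).$$
If $2p+1<\theta$, then $n^{H\theta_*}U^n_1\to C_pL_1(0)$ in probability, and $n^rU_1^n$ is not tight. If $2p+1=\theta$, then $H>1/4$, and $n^rU^n_1$ converges stably to the limit in (1) plus the nonzero term $C_pL_1(0)$.

Suppose $p=1/2$, so that $\theta=2$. The integral $\int(\sqrt{a^2+b^2}-|a|)L_1(a)\,da$ equals $b^2\log(1/b)\,(L_1(0)+o(1))$ as $b\downarrow0$. It is at most $Cb^2(1+|\log b|)$ for all $b>0$. Therefore
$$\frac{U^n_1}{h^2\log(1/h)}\to\frac{c_{5/2}}{12}L_1(0)$$
in probability, and $n^rU^n_1$ is not tight.

**Case 2: $p<1$ and $\theta_*=\beta p<2p+1$.** For smooth $F$, the sequence $h^{-\beta p}U^n_1[F]$ is tight. This follows, with a large order of control, from Theorem 1 if $2p+1>\theta$ and from part 1 otherwise.

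Choose nonzero smooth functions $0\le\zeta_k\le1$ with disjoint compact supports, that of $\zeta_k$ lying in $(0,1/k)$. For an increasing sequence $n_k$ to be chosen, put $h_k=n_k^{-H}$ and
$$F_k(a)=h_k^\ell\,\zeta_k(a)\sin\big(a\,h_k^{-1}\log n_k\big),\qquad F_{<k}=\sum_{j<k}F_j,\qquad F=\sum_jF_j .$$
We take each $n_k$ large enough that $\|F_k\|_{C^{\ell-1/k}}\le2^{-k}$. Then $F\in C^{\ell'}$ for all $\ell'<\ell$.

The supports are disjoint, so $\|F-F_{<k}\|_\infty\le h_k^\ell$ and $|F'|^p\ge|F'_{<k}|^p+|F'_k|^p$. By subadditivity of $\phi$,
$$h_k^{-\beta p}U_1^{n_k}[F]\le h_k^{-\beta p}U_1^{n_k}[F_{<k}]+2^p-c_p\int_0^1|h_k^{-\beta}F_k'(x_u)|^pdu.\tag{16}$$

Fix $n_1,\dots,n_{k-1}$ and let $n_k\to\infty$. The first term on the right is tight, because $F_{<k}$ is smooth. Since $|\cos|^p\ge\cos^2$, the occupation formula and the Riemann–Lebesgue lemma bound the last integral below by
$$(\log n_k)^p\Big(\frac12\int_0^1\zeta_k(x_u)^pdu-o(1)\Big).$$
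This tends to infinity on the event $\{\max x\ge1/k\}$.

We can therefore choose $n_k$ so that the right side of (16) is at most $-k$ with probability at least $P(\max x\ge1/k)-1/k$. These probabilities tend to $1$. Hence $n_k^{H\theta_*}U_1^{n_k}[F]\to-\infty$ in probability.

**Case 3: $p\ge1$ and $\theta_*=\beta$.** Here $\beta H\le r\le1/2$, so $\ell H\le1$. Let $x^{[n]}$ be the piecewise linear interpolation of $x$ with mesh $1/n$. Choose powers of two $n_k\ge2$ with $\log n_k\ge n_{k-1}^2$, and set
$$b_k=n_k^{-\beta H}\log n_k,\qquad y=x+\sum_kb_kx^{[n_k]},\qquad y'=1,\qquad y^{(j)}=0\quad(j\ge2).$$
For $\chi<H\le\gamma\le1$, the $\gamma$-Hölder norm of $x^{[n]}$ is a.s. $O(n^{\gamma-\chi})$. Thus $y-x$ is $\gamma$-Hölder for every $\gamma<\ell H$, and $y$ is controlled of order $\ell$.

Take $n=n_k$. On this grid, $x^{[n_j]}=x$ for all $j\ge k$. The sum of the terms with $j<k$ has Lipschitz constant $O(n_{k-1})$. So, uniformly in $i$,
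$$n^H(y_{t_{i+1}}-y_{t_i})=\Big(1+\sum_{j\ge k}b_j\Big)\Delta_i+O(n_{k-1}n_k^{H-1}).$$
The error is $o(b_k)$, because $1-H\ge\beta H$. By (F1),
$$n^{-1}\sum_i|\Delta_i|^p=c_p+O_P(n^{-1/2})=c_p+o_P(b_k).$$
Minkowski's inequality now gives
$$(U_1^{n_k}+c_p)^{1/p}\ge c_p^{1/p}(1+b_k)-o_P(b_k).$$
Hence $n_k^{H\theta_*}U_1^{n_k}\to+\infty$ in probability.

In Cases 2 and 3, $r\ge H\theta_*$, so $n^rU^n_1$ is not tight and (1) fails. ∎
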